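\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}

\title[A short proof of the H\"older type estimates for GMC]
{A short proof of the H\"older type estimates for Gaussian multiplicative chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yulai Huang's bound on the right tail of the
balanced ratio of two planar Gaussian multiplicative chaos measures, with
parameters $\alpha$ and $\gamma$. The ratio depends on the field only modulo
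constants. Modulo constants, the restrictions of the field to the squares of
a grid satisfy a H\"older inequality whose exponent does not depend on the
number of squares. This turns tightness directly into exponential
integrability, with no induction on moments. The argument reaches the
exponent $4/(\alpha\gamma)$ without loss and also gives a matching lower bound.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Gaussian field $h$ on an open set $\Omega\subset\R^2$ whose
covariance is
\begin{equation}\label{kernel}
  \E[h(x)h(y)]=-\ln|x-y|+g(x,y),\qquad g\in C^\infty(\Omega\times\Omega).
\end{equation}
Its Gaussian multiplicative chaos (GMC) with parameter $\beta\in(0,2)$ is the
random measure
$$
  M_{\beta,h}(\dd x)=e^{\beta h(x)-\frac{\beta^2}{2}\E[h(x)^2]}\,\dd x .
$$
The formula is read literally for a continuous field, and through
regularization for $h$. The construction goes back to Kahane \cite{Kahane};
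for regularization by convolution see \cite{RobertVargas,Berestycki}.

The total mass of a GMC is much less likely to be small once the spatial
average of the field has been removed. This can be seen in Remy's formula on
the circle \cite{Remy}, and in the small deviation estimates of Lacoin, Rhodes
and Vargas \cite{LRV} and of Barashkov, Oikarinen and Wong \cite{BOW}. Another
way to remove the average is to divide one chaos by another. Motivated by
boundary Liouville theory, Huang \cite{Huang} studied the \emph{balanced ratio}
$$
  Q_h(B)=\frac{M_{\alpha,h}(B)^{\frac{\gamma}{\gamma-\alpha}}}
              {M_{\gamma,h}(B)^{\frac{\alpha}{\gamma-\alpha}}},
  \qquad \alpha,\gamma\in(0,2),\quad\alpha\neq\gamma .
$$
The main theorem of that paper \cite[Theorem 1.1]{Huang} bounds the right tail
of this ratio on the unit square by $C\exp(-cx^{\frac4{\alpha\gamma}-\delta})$,
for every $\delta\in(0,\frac4{\alpha\gamma})$.

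Huang's proof is the only one we know of. It first shows, by induction and a
Kahane-type inequality, that all moments of the ratio are finite. A second
induction controls the growth of these moments for a star-scale invariant
field tilted by an arbitrary $C^1$ function. A further comparison inequality
then transfers the result to general kernels. The purpose of this paper is to
give a proof that needs none of these steps.

\textit{Conventions and notations.}
Gaussian variables are centered, $|B|$ is the area of $B$, and
$s\vee t=\max(s,t)$. Positive constants $C,c$ and the bounds implicit in
$O(1)$ are deterministic and may change between occurrences. They may depend
on $\alpha,\gamma,g$ and the mollifier fixed below, but never on a square or
a scale.

\subsection{Setup and main results}

From now on $S=[0,1]^2$, and $h$ satisfies \eqref{kernel} on an open set
$\Omega\supset S$. Our main result is Huang's theorem with $\delta=0$. It
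implies the statement for every $\delta\in(0,\frac4{\alpha\gamma})$.

\begin{theorem}\label{upper}
Let $\alpha,\gamma\in(0,2)$ be distinct. There are $C,c>0$ such that
$$
  \P(Q_h(S)>x)\le C\exp\big(-cx^{\frac4{\alpha\gamma}}\big),\qquad\forall x>0.
$$
\end{theorem}

The same tools show that this bound is sharp. In \cite[Theorem 1.2]{Huang}
the next estimate is obtained with exponent $\frac4{\alpha\gamma}+\delta$, for
fields that have a star-scale invariant field as an independent summand.

\begin{theorem}\label{lower}
Let $\alpha,\gamma\in(0,2)$ be distinct. There are $C,c>0$ such that
$$
  \P(Q_h(S)>x)\ge c\exp\big(-Cx^{\frac4{\alpha\gamma}}\big),\qquad\forall x>0.
$$
\end{theorem}

From GMC theory we use only the convergence of the regularized mass to a
positive limit, and Kahane's convexity inequality. We use no result of
\cite{Huang}, but two ideas come from there: the cascade relation of
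Section~\ref{sec_2}, and the use of a small ball event for the lower bound.
Our decoupling inequality (Proposition~\ref{decouple}) is a massless analogue
of the checkerboard estimate of Guerra, Rosen and Simon \cite{GRS}. It rests
on a known Gaussian form of the Brascamp--Lieb inequality \cite{CDP}, whose
short proof we include.

\subsection{Organization of the paper}

Section~\ref{sec_2} fixes the regularization and explains the strategy.
Section~\ref{sec_3} shows that the rescaled ratios are tight.
Section~\ref{sec_4} proves the decoupling inequality and uses it to bound the
Laplace transform. The two theorems are deduced in Section~\ref{sec_5}.
The Appendix contains the general Gaussian inequalities that we need.

\section{Backgrounds and heuristics}\label{sec_2}

Exchanging $\alpha$ and $\gamma$ does not change $Q_h$, so we assume
$\alpha<\gamma$. Put
$$
  \theta=\alpha\gamma/4\in(0,1).
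$$

\subsection{Regularization}

Fix $a\in(0,\frac14]$ with $[-2a,1+2a]^2\subset\Omega$, and a smooth
probability density $\rho$ supported in $\{|x|\le a\}$. For $\epsilon\le1$,
the convolution $h_\epsilon$ of $h$ with $\epsilon^{-2}\rho(\cdot/\epsilon)$
is a continuous Gaussian field on $S$, and
\begin{equation}\label{cov}
  \E[h_\epsilon(x)h_\eta(y)]=-\ln(|x-y|\vee\eta)+O(1),
  \qquad x,y\in S,\quad 0<\epsilon\le\eta\le1 .
\end{equation}
Indeed, $g$ contributes a bounded term, and the logarithm contributes
$-\E\ln|x-y+\eta U|$, where $|U|\le\frac12$ and $U$ has density at most
$\sup\rho$.

In what follows $\epsilon$ ranges over $\{1,\frac12,\frac14,\dots\}$. We use
the following classical fact (see \cite[Theorem 1.1]{Berestycki} and
\cite{BP}): for $\beta\in(0,2)$,
\begin{equation}\label{conv}
  M_{\beta,h_\epsilon}(S)\xrightarrow[\epsilon\to0]{}M_{\beta,h}(S)
  \ \text{ in probability,}\qquad 0<M_{\beta,h}(S)<\infty\ \text{ a.s.}
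\end{equation}
In particular $Q_{h_\epsilon}(S)\to Q_h(S)$ in probability.

\subsection{Cascade relation}

Let $\D_n$ be the set of the $4^n$ dyadic subsquares of $S$ of side $2^{-n}$.
For a dyadic square $B$, define the rescaled ratio
$$
  q_\epsilon(B)=|B|^{\theta-1}Q_{h_\epsilon}(B).
$$
Both of the following uses of H\"older's inequality appear in \cite{Huang}.

\begin{lemma}\label{cascade}
If $B$ is cut into $N=4^k$ equal squares $B_1,\dots,B_N$, then
\begin{equation}\label{casc}
  q_\epsilon(B)\le N^{\theta-1}\sum_{i=1}^Nq_\epsilon(B_i).
\end{equation}
Moreover, there is a constant $C_0$ such that
\begin{equation}\label{crude}
  q_\epsilon(B)\le C_0\,(|B|/\epsilon^2)^\theta .
\end{equation}
\end{lemma}

\begin{proof}
Let $r=\alpha/\gamma$, so that
$M_{\alpha,h_\epsilon}=M_{\gamma,h_\epsilon}^{\,r}Q_{h_\epsilon}^{1-r}$ on
every square. Summing over the $B_i$ and applying H\"older's inequality gives
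$Q_{h_\epsilon}(B)\le\sum_iQ_{h_\epsilon}(B_i)$, which is \eqref{casc}.
Similarly, with $v(x)=\E[h_\epsilon(x)^2]$, integrating the identity
$$
  e^{\alpha h_\epsilon-\frac{\alpha^2}2v}
  =\big(e^{\gamma h_\epsilon-\frac{\gamma^2}2v}\big)^{r}
   \big(e^{2\theta v}\big)^{1-r}
$$
gives $Q_{h_\epsilon}(B)\le\int_Be^{2\theta v}\,\dd x$. Now \eqref{crude}
follows from \eqref{cov}.
\end{proof}

Here is the strategy. Pretend that all the $q_\epsilon(B)$ have the same
log-Laplace transform $\Lambda$. If the terms in \eqref{casc} can be separated
by a H\"older inequality with exponent $p$, then
$$
  \Lambda(\lambda N^{1-\theta}/p)\le (N/p)\,\Lambda(\lambda).
$$
The heuristic in \cite{Huang} assumes independence, which gives $p=1$. The
ordinary H\"older inequality gives $p=N$, which is useless. We show that $p$
can be chosen independently of $N$, because $q_\epsilon(B)$ only sees the
field near $B$ modulo constants. The recursion then gives the growth
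$\Lambda(\lambda)\le C\lambda^{1/(1-\theta)}$ that corresponds to
Theorem~\ref{upper}. It also bounds $\Lambda(2\lambda)$ in terms of
$\Lambda(\lambda)$, and for this reason tightness is enough to start it.

\section{Tightness of balanced ratios}\label{sec_3}

Write a dyadic square as $B=z+\ell S$ and set $h_B=h_\ell(z)$. Given
$\epsilon$, call $B$ \emph{admissible} if $\ell\ge\epsilon$. For admissible
$B$ and $\beta\in\{\alpha,\gamma\}$, define
\begin{equation}\label{defW}
  W_{\beta,\epsilon}(B)
  =\ell^{-2-\frac{\beta^2}2}e^{-\beta h_B}M_{\beta,h_\epsilon}(B)
  =\int_Se^{\beta Y(u)-\frac{\beta^2}2w(u)}\,\dd u,
\end{equation}
where $Y(u)=h_\epsilon(z+\ell u)-h_B$ and
$w(u)=\E[h_\epsilon(z+\ell u)^2]+\ln\ell$. In the balanced ratio the factors
involving $h_B$ cancel, and the powers of $\ell$ combine to
$\ell^{2-\alpha\gamma/2}=|B|^{1-\theta}$. Hence
\begin{equation}\label{qW}
  q_\epsilon(B)=W_{\alpha,\epsilon}(B)^{\frac\gamma{\gamma-\alpha}}\,
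                W_{\gamma,\epsilon}(B)^{-\frac\alpha{\gamma-\alpha}}.
\end{equation}

\begin{proposition}\label{tight}
There are a constant $A$ and a function $\omega$, with $\omega(t)\to0$ as
$t\to\infty$, such that for all $\epsilon$, all admissible $B$ and
$\beta\in\{\alpha,\gamma\}$,
$$
  \E[W_{\beta,\epsilon}(B)]\le A,\qquad
  \E[e^{-tW_{\beta,\epsilon}(B)}]\le\omega(t)\quad\forall t>0 .
$$
Consequently $\P(q_\epsilon(B)>T)\to0$ as $T\to\infty$, uniformly in
$\epsilon$ and admissible $B$.
\end{proposition}

\begin{proof}
By \eqref{cov},
$$
  \E[Y(u)Y(u')]=-\ln\big(|u-u'|\vee\tfrac\epsilon\ell\big)+O(1)
  =\E[h_{\epsilon/\ell}(u)h_{\epsilon/\ell}(u')]+O(1),
$$
and $w(u)=\E[Y(u)^2]+O(1)$. Thus
$cM_{\beta,Y}(S)\le W_{\beta,\epsilon}(B)\le CM_{\beta,Y}(S)$, which gives the
first bound. Let $G$ be a Gaussian variable independent of $h$, with a large
fixed variance. The covariance of $Y$ is pointwise at most that of
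$h_{\epsilon/\ell}+G$, so Kahane's inequality
(Proposition~\ref{classical}(i)) gives
$$
  \E[e^{-tW_{\beta,\epsilon}(B)}]\le
  \sup_{j\ge0}\E\big[\exp\big(-ct\,e^{\beta G}M_{\beta,h_{2^{-j}}}(S)\big)\big].
$$
By \eqref{conv}, the sequence $e^{\beta G}M_{\beta,h_{2^{-j}}}(S)$ is tight in
$(0,\infty)$. The right side therefore tends to $0$ as $t\to\infty$. Finally,
by \eqref{qW} and Markov's inequality,
$$
  \P\big(q_\epsilon(B)>t^{\frac{\gamma+\alpha}{\gamma-\alpha}}\big)
  \le\P(W_{\alpha,\epsilon}(B)>t)+\P(W_{\gamma,\epsilon}(B)<1/t)
  \le A/t+e\,\omega(t),
$$
which proves the last assertion.
\end{proof}

\section{Recursive bounds for the Laplace transform}\label{sec_4}

\subsection{Decoupling modulo constants}

For a dyadic square $B$ of side $\ell$, let $\T_B$ be the space of smooth
functions of integral zero supported within distance $a\ell$ of $B$. Let
$\mathcal F_B$ be the $\sigma$-field generated by the variables
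$h(\phi)=\int h\phi$, $\phi\in\T_B$. If $B$ is admissible, each $Y(u)$ in
\eqref{defW} is such a variable. So $W_{\beta,\epsilon}(B)$ and
$q_\epsilon(B)$ are $\mathcal F_B$-measurable.

\begin{proposition}\label{decouple}
There are $p\ge1$ and an integer $k_0$ with the following property. If
$n\ge k_0$ and, for each $B\in\D_n$, $F_B\ge0$ is bounded and
$\mathcal F_B$-measurable, then
$$
  \E\Big[\prod_{B\in\D_n}F_B\Big]\le\prod_{B\in\D_n}\E[F_B^p]^{1/p}.
$$
\end{proposition}

\begin{proof}
By Proposition~\ref{BL}, it suffices to prove
\begin{equation}\label{orth}
  \E\Big[\Big(\sum_{B\in\D_n}h(\phi_B)\Big)^2\Big]
  \le p\sum_{B\in\D_n}\E[h(\phi_B)^2],\qquad\phi_B\in\T_B .
\end{equation}
For a test function $\phi$ of integral zero, let
$$
  \|\phi\|=\sup\Big\{\int\phi f:\ f\in C_c^\infty(\R^2),\
  \|\nabla f\|_{L^2(\R^2)}\le1\Big\}
$$
be its $\dot H^{-1}$ norm. Since $-\frac1{2\pi}\ln|x|$ is the fundamental
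solution of $-\Delta$, we have
$-\iint\ln|x-y|\,\phi(x)\phi(y)\,\dd x\,\dd y=2\pi\|\phi\|^2$.

Let $B^*\subset[-2a,1+2a]^2$ be the square concentric with $B$ of side
$(1+4a)\ell$. For $\phi\in\T_B$ and $f$ smooth near $B^*$,
\begin{equation}\label{local}
  \Big|\int\phi f\Big|\le C\|\phi\|\,\|\nabla f\|_{L^2(B^*)} .
\end{equation}
To see this, let $\bar f$ be the mean of $f$ on $B^*$. Take a smooth cutoff
$\chi$ supported in $B^*$, equal to $1$ within distance $a\ell$ of $B$, with
$0\le\chi\le1$ and $|\nabla\chi|\le C/\ell$. Replacing $f$ by $\chi(f-\bar f)$
does not change $\int\phi f$, and Poincar\'e's inequality gives
$\|\nabla(\chi(f-\bar f))\|_{L^2(\R^2)}\le C\|\nabla f\|_{L^2(B^*)}$.

Almost every point lies in at most four of the squares $B^*$, $B\in\D_n$.
Summing \eqref{local} over $B$ and using Cauchy--Schwarz, we obtain
\begin{equation}\label{orth0}
  \Big\|\sum_{B\in\D_n}\phi_B\Big\|^2\le C\sum_{B\in\D_n}\|\phi_B\|^2 .
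\end{equation}

It remains to account for $g$. Let $\phi\in\T_B$ and
$f(x)=\int g(x,y)\phi(y)\,\dd y$. Applying \eqref{local} to
$y\mapsto\nabla_xg(x,y)$ shows that $|\nabla f|\le C\ell\|\phi\|$ on $B^*$.
Applying it again, to $f$, gives
$$
  \big|\,\E[h(\phi)^2]-2\pi\|\phi\|^2\big|=\Big|\int\phi f\Big|
  \le C\ell^2\|\phi\|^2 .
$$
With $B=S$, this yields $\E[h(\phi)^2]\le C\|\phi\|^2$ on $\T_S$, a space that
contains every $\T_B$. With $\ell\le2^{-k_0}$ and $k_0$ large, it yields
$\|\phi\|^2\le\E[h(\phi)^2]$ on $\T_B$. These two bounds turn \eqref{orth0}
into \eqref{orth}.
\end{proof}

\subsection{From tightness to exponential moments}

\begin{theorem}\label{laplace}
There is $\mu>0$ such that for all $\epsilon$ and all $N=4^k$ with $k\ge k_0$,
$$
  \E\big[\exp\big(\mu N^{1-\theta}Q_{h_\epsilon}(S)\big)\big]\le e^N .
$$
\end{theorem}

\begin{proof}
Fix $\epsilon$ and set, for $\lambda\ge0$,
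$$
  \Lambda(\lambda)=\max_{B\text{ admissible}}\ln\E[e^{\lambda q_\epsilon(B)}].
$$
There are finitely many admissible squares, and each $q_\epsilon(B)$ is
bounded by \eqref{crude}. So $\Lambda$ is continuous and increasing, with
$\Lambda(0)=0$. Let $\lambda_\epsilon$ be the largest $\lambda\in(0,1/C_0]$
such that $\Lambda(\lambda)\le1$. We claim that
\begin{equation}\label{rec}
  \Lambda(\lambda_\epsilon N^{1-\theta}/p)\le N,\qquad N=4^k,\quad k\ge k_0 .
\end{equation}
Cut an admissible square $B$ into $N$ equal squares $B_i$. If the $B_i$ are
admissible, then \eqref{casc} and Proposition~\ref{decouple} (with the factor
$1$ on the other squares) give
$$
  \E\big[e^{\lambda_\epsilon N^{1-\theta}q_\epsilon(B)/p}\big]
  \le\E\Big[\prod_{i=1}^Ne^{\lambda_\epsilon q_\epsilon(B_i)/p}\Big]
  \le\prod_{i=1}^N\E\big[e^{\lambda_\epsilon q_\epsilon(B_i)}\big]^{1/p}\le e^N .
$$
If they are not, then $|B|<N\epsilon^2$, and \eqref{crude} gives
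$\lambda_\epsilon N^{1-\theta}q_\epsilon(B)\le N$. This proves \eqref{rec}.

Since $q_\epsilon(S)=Q_{h_\epsilon}(S)$, it only remains to bound
$\lambda_\epsilon$ from below uniformly in $\epsilon$. We use the second
moment argument of Paley and Zygmund. Fix $N_1=4^{k_1}$ with $k_1\ge k_0$ and
$N_1^{1-\theta}\ge2p$, so that $\Lambda(2\lambda_\epsilon)\le N_1$ by
\eqref{rec}. By Proposition~\ref{tight} there is $T>0$, independent of
$\epsilon$, with $\P(q_\epsilon(B)>T)\le e^{-N_1}$ for all admissible $B$.
If $\lambda_\epsilon<1/C_0$, then $\Lambda(\lambda_\epsilon)=1$. For a square
$B$ attaining this maximum, Cauchy--Schwarz gives
$$
  e=\E[e^{\lambda_\epsilon q_\epsilon(B)}]
  \le e^{\lambda_\epsilon T}
     +\E[e^{2\lambda_\epsilon q_\epsilon(B)}]^{1/2}\,\P(q_\epsilon(B)>T)^{1/2}
  \le e^{\lambda_\epsilon T}+1 ,
$$
so $\lambda_\epsilon\ge\ln(e-1)/T$. The theorem follows with
$\mu=p^{-1}\min\{1/C_0,\ \ln(e-1)/T\}$.
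\end{proof}

\section{Tail estimates for balanced ratios}\label{sec_5}

\subsection{Proof of Theorem \ref{upper}}

By \eqref{conv} and Fatou's lemma, Theorem~\ref{laplace} remains true with
$Q_h(S)$ in place of $Q_{h_\epsilon}(S)$. Markov's inequality gives
$$
  \P\big(Q_h(S)>2N^\theta/\mu\big)\le e^{-N},\qquad N=4^k,\quad k\ge k_0 .
$$
For large $x$, take the largest such $N$ with $2N^\theta/\mu\le x$. Then
$N\ge\frac14(\mu x/2)^{1/\theta}$, and $1/\theta=4/(\alpha\gamma)$. Bounded
values of $x$ are covered by increasing $C$. \qed

\subsection{Proof of Theorem \ref{lower}}

Let $n\ge k_0$, $N=4^n$ and $\epsilon\le\ell=2^{-n}$. Define
$$
  \mathcal E=\{|h_B|\le2\text{ for all }B\in\D_n\},\qquad
  \overline W_\beta=\frac1N\sum_{B\in\D_n}W_{\beta,\epsilon}(B).
$$

We first estimate $\P(\mathcal E)$ by the usual chaining argument for small
balls (compare \cite{Ledoux,Huang}). Put $\Delta_S=h_S$, and
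$\Delta_B=h_B-h_{\widehat B}$ if $B$ has dyadic parent $\widehat B$. By
\eqref{cov} these variables have bounded variances, so
$\P(|\Delta_B|\le t)\ge ct$ for $t\in(0,1]$. The event $\mathcal E$ occurs if
$|\Delta_B|\le2^{k-n}$ for all $k\le n$ and $B\in\D_k$. Hence, by
Proposition~\ref{classical}(ii),
$$
  \P(\mathcal E)\ge\prod_{k=0}^n(c\,2^{k-n})^{4^k}\ge e^{-C_1N}.
$$

Next, weighting the probability by $e^{\gamma Y(u)}/\E[e^{\gamma Y(u)}]$, with
$Y$ as in \eqref{defW}, shifts the Gaussian vector $(h_B)_{B\in\D_n}$ by a
deterministic vector. By Proposition~\ref{classical}(iii) this cannot increase
the probability of $\mathcal E$. Integrating in $u$ and averaging over the
squares gives $\E[\mathbf 1_{\mathcal E}\overline W_\gamma]\le A\,\P(\mathcal E)$.
Therefore
$$
  \P\big(\mathcal E\cap\{\overline W_\gamma\le2A\}\big)\ge\tfrac12e^{-C_1N}.
$$
On the other hand, Markov's inequality and Propositions~\ref{decouple}
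and~\ref{tight} give, for a large constant $t$,
$$
  \P(\overline W_\alpha<1/t)
  \le e^N\,\E\Big[\prod_{B\in\D_n}e^{-tW_{\alpha,\epsilon}(B)}\Big]
  \le\big(e\,\omega(pt)^{1/p}\big)^N\le\tfrac14e^{-C_1N}.
$$

So with probability at least $\frac14e^{-C_1N}$, the event $\mathcal E$ occurs
together with $\overline W_\gamma\le2A$ and $\overline W_\alpha\ge1/t$. In
that case \eqref{defW} gives $M_{\alpha,h_\epsilon}(S)\ge c\ell^{\alpha^2/2}$
and $M_{\gamma,h_\epsilon}(S)\le C\ell^{\gamma^2/2}$, whence
$Q_{h_\epsilon}(S)\ge c_1\ell^{-\alpha\gamma/2}=c_1N^\theta$. Letting
$\epsilon\to0$, we get
$$
  \P(Q_h(S)\ge c_1N^\theta)\ge\tfrac14e^{-C_1N}.
$$
Given $x>0$, take the smallest $n\ge k_0$ with $c_1N^\theta>x$. Then
$N\le4^{k_0}+4(x/c_1)^{1/\theta}$, and the theorem follows. \qed

\section{Appendix}

\subsection{A Gaussian H\"older inequality}

In finite dimension the next statement is a case of
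\cite[Theorem 1(i)]{CDP}, which is a form of the Brascamp--Lieb inequality.
We prove it by the martingale argument that Neveu \cite{Neveu} used for
hypercontractivity.

\begin{proposition}\label{BL}
Let $H_1,\dots,H_N$ be linear subspaces of a separable Gaussian Hilbert space,
and let $p\ge1$. Suppose that $\E[(\sum_iu_i)^2]\le p\sum_i\E[u_i^2]$ for all
$u_i\in H_i$. If each $F_i\ge0$ is bounded and $\sigma(H_i)$-measurable, then
$\E[\prod_iF_i]\le\prod_i\E[F_i^p]^{1/p}$.
\end{proposition}

\begin{proof}
By adding a small constant, we may assume that the $F_i$ are bounded away from
$0$. By martingale convergence, we may assume that each $H_i$ has finite
dimension. Use an orthonormal basis to identify $H_1+\dots+H_N$ with $\R^m$,
and realize this basis as the coordinates of $Z(1)$, where $Z$ is a standard
Brownian motion in $\R^m$. Then $F_i$ is a function of the orthogonal
projection of $Z(1)$ onto $H_i$.

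Apply It\^o's representation theorem to the projection of $Z$ onto $H_i$. It
gives $F_i^p=L_i(1)$ for a positive martingale $L_i$ with $L_i(0)=\E[F_i^p]$
and $\dd L_i=L_i\,u_i\cdot\dd Z$, where $u_i(t)\in H_i$. By It\^o's formula,
$\Pi=\prod_iL_i^{1/p}$ satisfies
$$
  \frac{\dd\Pi}{\Pi}=\frac1p\sum_iu_i\cdot\dd Z
  +\frac1{2p^2}\Big(\Big|\sum_iu_i\Big|^2-p\sum_i|u_i|^2\Big)\dd t .
$$
The drift is nonpositive by hypothesis and $\Pi$ is bounded. Hence
$\E[\Pi(1)]\le\Pi(0)$, which is the claim.
\end{proof}

\subsection{Classical comparison inequalities}

Of the following three inequalities, only the first is used for
Theorem~\ref{upper}.

\begin{proposition}\label{classical}
Let $X,X'$ be continuous Gaussian fields on $S$, and let $\xi$ be a Gaussian
vector in $\R^m$, all centered.
\begin{itemize}
\item[(i)] \textup{(Kahane \cite{Kahane})} If
$\E[X(u)X(u')]\le\E[X'(u)X'(u')]$ for all $u,u'\in S$, then
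$\E[e^{-tM_{\beta,X}(S)}]\le\E[e^{-tM_{\beta,X'}(S)}]$ for all $\beta,t>0$.
\item[(ii)] \textup{(\v Sid\'ak \cite{Sidak})} For all $t_1,\dots,t_m>0$,
$\P(|\xi_i|\le t_i\ \forall i)\ge\prod_i\P(|\xi_i|\le t_i)$.
\item[(iii)] \textup{(Anderson \cite{Anderson})} If $K\subset\R^m$ is closed
and convex with $K=-K$, then $\P(\xi+b\in K)\le\P(\xi\in K)$ for all
$b\in\R^m$.
\end{itemize}
\end{proposition}

\begin{thebibliography}{99}

\bibitem{Anderson}
T.~W. Anderson.
The integral of a symmetric unimodal function over a symmetric convex set and
some probability inequalities.
\emph{Proc. Amer. Math. Soc.}, 6:170--176, 1955.

\bibitem{BOW}
N.~Barashkov, J.~Oikarinen, and M.~D. Wong.
Small deviations of Gaussian multiplicative chaos and the free energy of the
two-dimensional massless Sinh--Gordon model. Preprint, 2025.

\bibitem{Berestycki}
N.~Berestycki.
An elementary approach to Gaussian multiplicative chaos.
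\emph{Electron. Commun. Probab.}, 22: Paper No.~27, 2017.

\bibitem{BP}
N.~Berestycki and E.~Powell.
\emph{Gaussian Free Field and Liouville Quantum Gravity}.
Cambridge Studies in Advanced Mathematics, Cambridge University Press, 2025.

\bibitem{CDP}
W.-K. Chen, N.~Dafnis, and G.~Paouris.
Improved H\"older and reverse H\"older inequalities for Gaussian random vectors.
\emph{Adv. Math.}, 280:643--689, 2015. arXiv:1306.2410.

\bibitem{GRS}
F.~Guerra, L.~Rosen, and B.~Simon.
The $P(\phi)_2$ Euclidean quantum field theory as classical statistical mechanics.
\emph{Ann. of Math.}, 101:111--259, 1975.

\bibitem{Huang}
Yulai Huang.
H\"older type estimates for Gaussian multiplicative chaos.
arXiv:2511.23033, 2025.

\bibitem{Kahane}
J.-P. Kahane.
Sur le chaos multiplicatif.
\emph{Ann. Sci. Math. Qu\'ebec}, 9(2):105--150, 1985.

\bibitem{LRV}
H.~Lacoin, R.~Rhodes, and V.~Vargas.
Path integral for quantum Mabuchi K-energy.
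\emph{Duke Math. J.}, 171(3):483--545, 2022.

\bibitem{Ledoux}
M.~Ledoux.
Isoperimetry and Gaussian analysis.
In \emph{Lectures on Probability Theory and Statistics}, Lecture Notes in
Math. 1648, pages 165--294. Springer, 1996.

\bibitem{Neveu}
J.~Neveu.
Sur l'esp\'erance conditionnelle par rapport \`a un mouvement brownien.
\emph{Ann. Inst. H. Poincar\'e Sect. B}, 12(2):105--109, 1976.

\bibitem{Remy}
G.~Remy.
The Fyodorov--Bouchaud formula and Liouville conformal field theory.
\emph{Duke Math. J.}, 169(1):177--211, 2020.

\bibitem{RobertVargas}
R.~Robert and V.~Vargas.
Gaussian multiplicative chaos revisited.
\emph{Ann. Probab.}, 38(2):605--631, 2010.

\bibitem{Sidak}
Z.~\v Sid\'ak.
Rectangular confidence regions for the means of multivariate normal distributions.
\emph{J. Amer. Statist. Assoc.}, 62:626--633, 1967.

\end{thebibliography}

\end{document}
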